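\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fq}{{\FF_q}}
\newcommand{\fp}{{\FF_p}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\gmin}{g_q^{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Pointless curves of small genus and degree]{Pointless curves of small genus and small degree over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite field $\fq$ has a curve without rational points of every genus $g\ge 6800\,q^{3/4}$. The previous bound for this question of Pogildiakov was linear in $q$. Over prime fields our curves are covers of twisted modular curves. When $q$ is a square, or the characteristic is bounded, we show that the true threshold has order $\sqrt q$. We also solve a problem of Yekhanin on the least degree $d(q)$ of a smooth plane curve over $\fq$ without rational points: $\liminf\log_q d(q)=1/4$. Thus the condition $q>d^4$ given by the Weil bound is sharp up to a constant factor in every characteristic.
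\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective and geometrically irreducible curve of genus $g$ over the finite field $\fq$. The curve $X$ is called \emph{pointless} if $X(\fq)$ is empty. By the Weil bound $|\#X(\fq)-q-1|\le 2g\sqrt q$, a pointless curve satisfies
\begin{equation}\label{Weil}
g\ge \frac{q+1}{2\sqrt q}>\frac{\sqrt q}{2}.
\end{equation}
If $X$ is a smooth plane curve of degree $d$, then $2g=(d-1)(d-2)$, and \eqref{Weil} gives $d>q^{1/4}$.

These inequalities are the usual way of producing a solution of an equation over a finite field, so one would like to know how far they are from the truth. The fields that have a pointless curve of genus $g$ are known for $g\le4$; the cases $g=3,4$ are due to Howe, Lauter and Top~\cite{HLT}. For growing genus, Pogildiakov~\cite[Question 1.2]{Pog} asked for the least integer $\gmin$ such that $\fq$ has a pointless curve of every genus $g\ge\gmin$. Improving on Anbar and Stichtenoth~\cite{AS} and on Becker and Glass~\cite{BG}, he proved that
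\begin{equation}\label{Linear}
\gmin\le\max\{(q-3)/2,\,2\}\ \text{ for odd $q$},\qquad \gmin\le\max\{q-1,\,2\}\ \text{ for even $q$}.
\end{equation}
If one asks only for a single pointless curve, then a pigeonhole argument of Stepanov~\cite{Step1} gives genus $O(q/\log q)$ for odd $q$. As far as we know, no smaller genus has been obtained over prime fields.

Our main result saves a power of $q$ over every finite field.

\begin{theorem}\label{Main-genus}
Let $p$ be a prime, and let $q=p^m$. There is a pointless curve of genus $g$ over $\fq$ in each of the following cases:
\begin{itemize}
\item[(a)] $g\ge 6800\,q^{3/4}$;
\item[(b)] $m\ge2$ and $g\ge 4\,(p^{\lfloor m/2\rfloor}+p^{\lceil m/2\rceil}+1)$.
\end{itemize}
In particular, $\sqrt q/2<\gmin\le 8\sqrt q+4$ for every square $q$, and $\gmin$ has order of magnitude $\sqrt q$ as $q$ runs through the powers of a fixed prime.
\end{theorem}

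Thus Pogildiakov's question is answered up to a constant factor for squares and in bounded characteristic. For prime fields it is answered only in part, since a gap remains between the exponents $1/2$ and $3/4$.

The corresponding problem for plane curves was raised by Yekhanin~\cite{Yek}. Let $d(q)$ be the least degree of a smooth pointless plane curve over $\fq$. Using Fermat curves in characteristic $p>3$, he showed that
\[
\frac14\le\liminf_{q\to\infty}\log_q d(q)\le\frac13,
\]
and left the value of this limit open. Our second result determines it.

\begin{theorem}\label{Main-degree}
For every prime power $r$ we have
\[
r+2\le d(r^4)\le\begin{cases}2(r+1)&\text{if $r$ is odd},\\ 3(r+1)&\text{if $r$ is even}.\end{cases}
\]
Consequently $\liminf\log_q d(q)=1/4$, and the same holds when $q$ is restricted to the powers of any one prime.
\end{theorem}

In each construction we find an invariant of rational points which can take few values, and then twist the curve so that a rational point would force some other value. Over a prime field the invariant is the trace of an endomorphism of an elliptic curve, an integer of size $O(\sqrt p)$. A level $n$ structure costs genus $O(n^3)$ and can prescribe this trace modulo $n^2$, so a level of size $p^{1/4}$ suffices.

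Several ingredients are classical. The twist of $X(n)$ on which Frobenius acts as a scalar was used by Ihara over $\FF_{p^2}$ to obtain many points (see~\cite[Section 3]{EHKPWZ}). The congruence modulo $n^2$ is familiar from the work of Schoof~\cite{Schoof} and Howe~\cite{Howe} on elliptic curves over finite fields. The use of an Atkin--Lehner involution to change the determinant of a twist goes back to Shih~\cite{Shih}, and local points on twisted modular curves have been studied by Ozman~\cite{Ozman}, Stankewicz~\cite{Stank}, and Freitas and Mocanu~\cite{FM}. For Part~(b) we adapt a device of Stepanov~\cite{Step2}, who multiplied two polynomials related by a power of Frobenius to obtain large character sums.

Section~\ref{Prem} contains the known results that we need. In Section~\ref{Nonprime} we prove Part~(b) of Theorem~\ref{Main-genus} and reduce Part~(a) to prime fields, which are treated in Section~\ref{Prime}. Theorem~\ref{Main-degree} is proved in Section~\ref{Plane}, and Section~\ref{Conclusions} describes what remains open.

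\subsection{Conventions and Notations}
\begin{itemize}
\item The letter $p$ denotes a prime, $q$ is a power of $p$, and $\overline{\FF}_q$ is an algebraic closure of $\fq$.
\item A \emph{curve} is smooth, projective and geometrically irreducible. The curve given by an affine equation is the smooth projective model of its function field.
\item If $\cX$ is a scheme over $\fq$, then $F$ denotes the action of the $q$-th power map on $\cX(\overline{\FF}_q)$.
\item For an elliptic curve $E$, we write $E[N]$ for the kernel of the multiplication map $[N]$, and $e_N$ for the Weil pairing.
\item The trace of an endomorphism $\theta$ of an elliptic curve is the integer $\tr\theta=\theta+\hat\theta$. The absolute trace of a finite field is denoted by $\Tr$.
\end{itemize}

\section{Preliminaries}\label{Prem}

\subsection{Covers and twists}
The following result of Elkies, Howe, Kresch, Poonen, Wetherell and Zieve lets us pass from one genus to all sufficiently large genera.

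\begin{theorem}[{\cite[Proposition 1.4]{EHKPWZ}}]\label{Double}
Let $X$ be a curve of genus $g_0$ over $\fq$. For every integer $g\ge4g_0$ there is a curve of genus $g$ over $\fq$ with a map of degree two to $X$ defined over $\fq$.
\end{theorem}

A curve which maps to a pointless curve is pointless, so we have the following consequence.

\begin{cor}\label{All-genera}
If $\fq$ has a pointless curve of genus $g_0$, then it has a pointless curve of every genus $g\ge4g_0$.
\end{cor}

We use twists in the following form.

\begin{lemma}\label{Twist}
Let $\cX$ be a smooth projective scheme of dimension one over $\fq$, and let $w$ be an automorphism of $\cX$ of finite order defined over $\fq$. Let $Z$ be an irreducible component of $\cX$ over $\overline{\FF}_q$ which is mapped to itself by $w\circ F$. Then there is a curve $X$ over $\fq$, isomorphic to $Z$ over $\overline{\FF}_q$, whose rational points correspond to the fixed points of $w\circ F$ on $Z$.
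\end{lemma}
\begin{proof}
Since $w$ has finite order, it defines a continuous cocycle of the Galois group of $\overline{\FF}_q/\fq$. By Galois descent~\cite[Chapter III, \S1.3]{Serre}, there is a form $\cX^w$ of $\cX$ over $\fq$ on whose geometric points Frobenius acts as $w\circ F$. The component $Z$ is stable under this action. Hence it descends to a geometrically irreducible component $X$ of $\cX^w$, and $X$ has the stated properties.
\end{proof}

\subsection{Endomorphisms of elliptic curves}
Parts (i) and (ii) of the next lemma are standard. Part (iii) is the source of our saving.

\begin{lemma}\label{Trace}
Let $E$ be an elliptic curve over $\overline{\FF}_p$, and let $\theta$ be an endomorphism of $E$ of degree $D$ and trace $t$. Let $n$ be a positive integer prime to $p$. Then:
\begin{itemize}
\item[(i)] $|t|\le2\sqrt D$;
\item[(ii)] the trace of $\theta$ on $E[n]$ is $t$ modulo $n$;
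\item[(iii)] if $\theta$ acts on $E[n]$ as multiplication by an integer $\lambda$ which is prime to $n$ and satisfies $\lambda^2\equiv D\pmod{n^2}$, then $t\equiv2\lambda\pmod{n^2}$.
\end{itemize}
\end{lemma}
\begin{proof}
For all integers $u,v$ we have $\deg(u\theta-v)=Du^2-tuv+v^2\ge0$, which gives (i). For (ii) see~\cite[Proposition III.8.6]{Sil}.

In (iii), the endomorphism $\theta-\lambda$ kills the kernel of the separable isogeny $[n]$. Hence $\theta-\lambda=\theta'\circ[n]$ for some endomorphism $\theta'$, by~\cite[Corollary III.4.11]{Sil}. So $n^2$ divides
\[
\deg(\theta-\lambda)=D-t\lambda+\lambda^2\equiv\lambda(2\lambda-t)\pmod{n^2}.
\]
The claim follows because $\lambda$ is prime to $n$.
\end{proof}

\subsection{Modular curves}\label{Modular}
Let $N\ge3$, let $\ell$ be a prime not dividing $N$, and suppose that $p\nmid\ell N$. We consider triples $(E,C,\alpha)$, where $E$ is an elliptic curve, $C\subset E$ is a cyclic subgroup of order $\ell$, and $\alpha:(\ZZ/N\ZZ)^2\to E[N]$ is an isomorphism. To such a triple we attach
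\[
j=j(E),\qquad j'=j(E/C),\qquad \zeta=e_N\bigl(\alpha(1,0),\alpha(0,1)\bigr).
\]
The facts collected in the following theorem can be found in~\cite[Chapter IV]{DR} and~\cite[Chapters 3, 4 and 10]{KM}.

\begin{theorem}\label{Moduli}
The triples $(E,C,\alpha)$ have a fine moduli scheme $\cY$, which is smooth and affine of dimension one over $\fp$. Let $\cX$ be its smooth compactification. Then:
\begin{itemize}
\item[(i)] the geometric points of $\cX\setminus\cY$, called cusps, are the poles of $j$;
\item[(ii)] the irreducible components of $\cY$ over $\overline{\FF}_p$ are the loci on which $\zeta$ equals a given primitive $N$-th root of unity;
\item[(iii)] every irreducible component of $\cX$ over $\overline{\FF}_p$ has the same genus as the complex modular curve of the group $\Gamma_0(\ell)\cap\Gamma(N)$.
\end{itemize}
\end{theorem}

The group in (iii) does not contain $-I$, so its image in $\PSL_2(\ZZ)$ has index $(\ell+1)|\SL_2(\ZZ/N\ZZ)|/2$. By the usual genus formula~\cite[Proposition 1.40]{Shim}, the genus in (iii) is at most
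\begin{equation}\label{Genus}
1+\frac{(\ell+1)\,|\SL_2(\ZZ/N\ZZ)|}{24}.
\end{equation}

We need one fact about the cusps.

\begin{lemma}\label{Cusp}
If $x$ is a cusp of $\cX$, then $\ord_x j\ne\ord_x j'$.
\end{lemma}
\begin{proof}
Let $K$ be the completion at $x$ of the function field of the geometric component containing $x$. Over $\overline K$ the universal elliptic curve is a Tate curve $\overline K^*/\tau^{\ZZ}$ with $\ord_x\tau=-\ord_x j>0$ (see~\cite[Chapter V]{Sil2}). A subgroup of order $\ell$ is either $\mu_\ell$ or is generated by an $\ell$-th root $\tau'$ of $\tau$. The quotient is the Tate curve with parameter $\tau^\ell$ in the first case and $\tau'$ in the second. Thus $\ord_xj'$ equals $\ell\ord_xj$ or $\ell^{-1}\ord_xj$.
\end{proof}

\subsection{The Hermitian curve}
The following lemma is well known. We include its short proof.

\begin{lemma}\label{Hermitian}
Let $r$ be a prime power. Every point of $\PP^2(\FF_{r^4})$ on the curve $U^{r+1}+V^{r+1}+W^{r+1}=0$ lies in $\PP^2(\FF_{r^2})$.
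\end{lemma}
\begin{proof}
Let $(U,V,W)\in\FF_{r^4}^3$ be a nonzero solution, and put $v_i=(U^{r^i},V^{r^i},W^{r^i})$ for $i\in\ZZ/4\ZZ$. The equation says that $v_0\cdot v_1=0$ for the standard bilinear form. Raising to $r$-th powers gives $v_i\cdot v_{i+1}=0$ for all $i$.

Suppose that $v_0$ and $v_2$ are linearly independent. Then so are their conjugates $v_1$ and $v_3$, and the two pairs span orthogonal subspaces of dimension two. This is impossible in a nondegenerate space of dimension three. Hence $v_2$ is proportional to $v_0$, which means that the point is fixed by the $r^2$-th power map.
\end{proof}

\section{The reduction to prime fields}\label{Nonprime}
In this section $q=p^m$ with $m\ge2$, and we put
\[
a=p^{\lfloor m/2\rfloor},\qquad b=p^{\lceil m/2\rceil},
\]
so that $ab=q$ and $a,b\ge p$. We begin with a pair of trinomials.

\begin{lemma}\label{Trinomials}
There is $\beta\in\fq$ such that the polynomials
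\[
h(x)=x^{a+1}+x+\beta,\qquad h^*(x)=x^{b+1}+x^b+\beta^b
\]
have the following properties:
\begin{itemize}
\item[(i)] $h^*(c)=h(c)^b\ne0$ for every $c\in\fq$;
\item[(ii)] $h$ and $h^*$ are squarefree, and some element of $\overline{\FF}_q$ is a root of exactly one of them.
\end{itemize}
\end{lemma}
\begin{proof}
The polynomial $x^{a+1}+x$ vanishes at both $0$ and $-1$, so its value set on $\fq$ is a proper subset of $\fq$. Choose $\beta$ with $-\beta$ outside this value set. Then $h$ has no root in $\fq$, and for $c\in\fq$ we have
\[
h(c)^b=c^{q+b}+c^b+\beta^b=h^*(c).
\]
This proves (i).

The derivatives of $h$ and $h^*$ are $(x+1)^a$ and $x^b$. Their roots lie in $\fq$, so $h$ and $h^*$ are squarefree by (i). Both polynomials are monic, and they have different coefficients of $x$. Hence their sets of roots are different.
\end{proof}

\begin{theorem}\label{Nonprime-curve}
There is a pointless curve over $\fq$ of genus at most $a+b+1$.
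\end{theorem}
\begin{proof}
First let $p$ be odd. Choose a nonsquare $\nu\in\fq$, and consider
\[
X:\quad y^2=\nu\,h(x)h^*(x).
\]
By Part (ii) of Lemma~\ref{Trinomials} the right-hand side has a simple root, so $X$ is a geometrically irreducible double cover of the $x$-line. At $c\in\fq$ the right-hand side equals $\nu h(c)^{b+1}$, which is a nonsquare because $b+1$ is even. The right-hand side has even degree $a+b+2$ and leading coefficient $\nu$, so there is no rational point above $x=\infty$ either. Thus $X$ is pointless. The cover has at most $a+b+2$ branch points, so its genus is at most $(a+b)/2$.

Now let $p=2$. Choose $\delta\in\fq$ with $\Tr(\delta)=1$, and consider
\[
X:\quad y^2+y=f(x),\qquad f(x)=\frac1{h(x)}+\frac1{h^*(x)}+\delta.
\]
By Part (ii) of Lemma~\ref{Trinomials}, the function $f$ has at least one and at most $a+b+2$ poles over $\overline{\FF}_q$, and all of them are simple. So $X$ is geometrically irreducible, and its genus, which is one less than the number of poles, is at most $a+b+1$. By Part (i), $f$ has no pole in $\PP^1(\fq)$, and for $c\in\fq$ the elements $1/h(c)$ and $1/h^*(c)$ have the same trace. Since also $f(\infty)=\delta$, we get $\Tr(f(c))=1$ for all $c\in\PP^1(\fq)$. Hence $X$ is pointless.
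\end{proof}

Part (b) of Theorem~\ref{Main-genus} follows from Theorem~\ref{Nonprime-curve} and Corollary~\ref{All-genera}. For odd $m\ge3$ we have $a+b=(p^{1/2}+p^{-1/2})\sqrt q$, and for even $m$ we have $a+b=2\sqrt q$. Together with \eqref{Weil}, this gives the last sentence of that theorem.

Moreover, $b\le q^{2/3}$ for $m\ge2$, so $4(a+b+1)\le12q^{2/3}$ and Part (a) holds when $q$ is not prime. For $q\le7$ it follows from \eqref{Linear}. It remains to prove Part (a) when $q=p$ is a prime and $p\ge11$.

\section{The proof of the main result}\label{Prime}
By Corollary~\ref{All-genera} and the previous section, Theorem~\ref{Main-genus} is a consequence of the following theorem.

\begin{theorem}\label{Prime-curve}
For every prime $p\ge11$ there is a pointless curve over $\fp$ of genus at most $1700\,p^{3/4}$.
\end{theorem}

The proof has three steps. We choose a level and a matrix, we use the matrix to twist a modular curve, and we show that the twist has no rational point.

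\subsection{The level and the matrix}
For Frobenius to act as a scalar modulo $n$, its degree must be a square modulo $n$. We arrange this by composing Frobenius with an isogeny of bounded degree $\ell$.

\begin{notation}\label{Level}
Let $p\ge11$ be a prime.
\begin{itemize}
\item Put $\ell=7$ if $p\equiv1\pmod3$ and $\ell=5$ if $p\equiv2\pmod3$. Thus $\ell p\equiv1\pmod 3$.
\item Let $n$ be the least power of $3$ with $n^2>4\sqrt{\ell p}$, and put $N=2n$.
\item Let $\lambda$ be an integer with $\lambda^2\equiv\ell p\pmod{n^2}$. It exists by Hensel's lemma, and it is prime to $3$.
\end{itemize}
\end{notation}

The minimality of $n$ gives $n^2\le36\sqrt{\ell p}$, that is,
\begin{equation}\label{Size}
n\le6\,(\ell p)^{1/4}.
\end{equation}

\begin{lemma}\label{Matrix}
There is a matrix $A\in\GL_2(\ZZ/N\ZZ)$ with the following properties:
\begin{itemize}
\item[(i)] $\det A\equiv\ell p\pmod N$;
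\item[(ii)] if $E$ is an elliptic curve over $\overline{\FF}_p$ and $\theta$ is an endomorphism of $E$ of degree $\ell p$, then $A$ is not the matrix of $\theta$ in any basis of $E[N]$.
\end{itemize}
\end{lemma}
\begin{proof}
The interval $[-2\sqrt{\ell p},2\sqrt{\ell p}]$ has length less than $n^2$, so it contains at most one integer $t_0$ with $t_0\equiv2\lambda\pmod{n^2}$. If $t_0$ exists, choose $\varepsilon\in\{0,1\}$ with $\varepsilon\not\equiv t_0\pmod2$. Otherwise put $\varepsilon=0$. Define $A$ by
\[
A\equiv\begin{pmatrix}\lambda&0\\0&\lambda\end{pmatrix}\pmod n,\qquad
A\equiv\begin{pmatrix}0&1\\1&\varepsilon\end{pmatrix}\pmod 2.
\]
Since $\lambda^2\equiv\ell p\pmod n$ and $\ell p$ is odd, (i) holds.

Suppose that $\theta$ has degree $\ell p$ and matrix $A$ on $E[N]$, and let $t=\tr\theta$. Then $\theta$ acts on $E[n]$ as multiplication by $\lambda$. By Parts (i) and (iii) of Lemma~\ref{Trace}, we have $|t|\le2\sqrt{\ell p}$ and $t\equiv2\lambda\pmod{n^2}$. So $t_0$ exists and $t=t_0$. But Part (ii) of the same lemma, applied to $E[2]$, gives $t\equiv\varepsilon\pmod2$. This contradicts the choice of $\varepsilon$.
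\end{proof}

\subsection{The twisted curve}
Let $\cY\subset\cX$ be the schemes of Theorem~\ref{Moduli} for our $\ell$ and $N$, and let $A$ be the matrix of Lemma~\ref{Matrix}. Define a map from $\cY$ to itself by
\[
w(E,C,\alpha)=\bigl(E/C,\;E[\ell]/C,\;\varphi\circ\alpha\circ A^{-1}\bigr),
\]
where $\varphi:E\to E/C$ is the quotient map. Since $\ell\nmid N$, the third entry is again a level $N$ structure. The construction makes sense over any $\fp$-scheme, so $w$ is a morphism defined over $\fp$.

\begin{lemma}\label{Automorphism}
The map $w$ extends to an automorphism of $\cX$ of finite order. Furthermore:
\begin{itemize}
\item[(i)] $j\circ w=j'$;
\item[(ii)] $w\circ F$ maps every irreducible component of $\cX$ over $\overline{\FF}_p$ to itself.
\end{itemize}
\end{lemma}
\begin{proof}
The quotient of $E/C$ by $E[\ell]/C$ is identified with $E$ by the dual isogeny $\hat\varphi$, which maps $(E/C)[\ell]$ onto $C$. As $\hat\varphi\circ\varphi=[\ell]$, we get
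\[
w^2(E,C,\alpha)=(E,C,\alpha\circ\ell A^{-2}).
\]
The matrix $\ell A^{-2}$ lies in the finite group $\GL_2(\ZZ/N\ZZ)$. So $w$ is an automorphism of $\cY$ of finite order, and it extends to the smooth compactification. Part (i) is clear from the definition.

For a geometric point $x$ of $\cY$ we have $\zeta(Fx)=\zeta(x)^p$. Since $e_N(\varphi P,\varphi Q)=e_N(P,Q)^\ell$, we also have $\zeta(wx)=\zeta(x)^{\ell(\det A)^{-1}}$, where the exponent is computed modulo $N$. By Part (i) of Lemma~\ref{Matrix},
\[
\zeta(wFx)=\zeta(x)^{\ell p(\det A)^{-1}}=\zeta(x).
\]
Now (ii) follows from Part (ii) of Theorem~\ref{Moduli}.
\end{proof}

\subsection{The absence of rational points}

\begin{lemma}\label{No-fixed-point}
The map $w\circ F$ has no fixed point in $\cX(\overline{\FF}_p)$.
\end{lemma}
\begin{proof}
Suppose first that $x=(E,C,\alpha)$ is a fixed point in $\cY(\overline{\FF}_p)$. Let $\pi:E\to E^{(p)}$ be the Frobenius isogeny, so that $Fx=(E^{(p)},C^{(p)},\pi\circ\alpha)$. Let $\varphi:E^{(p)}\to E^{(p)}/C^{(p)}$ be the quotient map. The equality $wFx=x$ gives an isomorphism $\iota:E^{(p)}/C^{(p)}\to E$ such that
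\[
\iota\circ\varphi\circ\pi\circ\alpha\circ A^{-1}=\alpha.
\]
Thus $\theta=\iota\circ\varphi\circ\pi$ is an endomorphism of $E$ of degree $\ell p$ with $\theta\circ\alpha=\alpha\circ A$. This contradicts Part (ii) of Lemma~\ref{Matrix}.

Suppose next that $x$ is a cusp with $wFx=x$. The function $j'$ is defined over $\fp$, so it has the same order at the conjugate points $x$ and $Fx$. Using Part (i) of Lemma~\ref{Automorphism}, we obtain
\[
\ord_xj=\ord_{wFx}j=\ord_{Fx}(j\circ w)=\ord_{Fx}j'=\ord_xj'.
\]
This contradicts Lemma~\ref{Cusp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Prime-curve}]
Let $Z$ be any irreducible component of $\cX$ over $\overline{\FF}_p$. By Lemmas~\ref{Twist} and~\ref{Automorphism}, there is a curve $X$ over $\fp$, geometrically isomorphic to $Z$, whose rational points are the fixed points of $w\circ F$ on $Z$. By Lemma~\ref{No-fixed-point}, $X$ is pointless.

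Since $n>1$ is a power of $3$, we have
\[
|\SL_2(\ZZ/N\ZZ)|=|\SL_2(\ZZ/2\ZZ)|\cdot|\SL_2(\ZZ/n\ZZ)|=6\cdot\frac89\,n^3.
\]
By \eqref{Genus}, \eqref{Size} and $\ell\le7$, the genus of $X$ is at most
\[
1+\frac29(\ell+1)n^3\le1+48(\ell+1)(\ell p)^{3/4}\le1+384\cdot7^{3/4}p^{3/4}<1700\,p^{3/4}.\qedhere
\]
\end{proof}

\section{Pointless plane curves from the Hermitian curve}\label{Plane}
In this section we prove Theorem~\ref{Main-degree}. By Lemma~\ref{Hermitian}, the function $U/V$ maps the $\FF_{r^4}$-points of the Hermitian curve into $\PP^1(\FF_{r^2})$. We substitute for $U/V$ a rational function of degree two or three whose value set is disjoint from $\PP^1(\FF_{r^2})$.

\begin{notation}
Let $r$ be a power of $p$, and put $Q=r^2$ and $q=r^4$.
\begin{itemize}
\item Put $e=2$ if $r$ is odd and $e=3$ if $r$ is even. Then $e$ divides $Q-1$, and $p\nmid e$.
\item Let $\nu\in\FF_q^*$ be an element which is not an $e$-th power in $\fq$.
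\item Let $\xi\in\fq\setminus\FF_Q$, and put $\bar\xi=\xi^Q$.
\item Define two binary forms of degree $e$ by
\[
U(x,y)=\xi\nu x^e-\bar\xi y^e,\qquad V(x,y)=\nu x^e-y^e.
\]
\end{itemize}
\end{notation}

These forms satisfy
\begin{equation}\label{Forms}
U-\bar\xi V=(\xi-\bar\xi)\,\nu x^e,\qquad U-\xi V=(\xi-\bar\xi)\,y^e.
\end{equation}
In particular, $U$ and $V$ have no common zero other than $(0,0)$.

\begin{lemma}\label{Disjoint}
For every $(x:y)\in\PP^1(\fq)$, the point $(U(x,y):V(x,y))$ does not lie in $\PP^1(\FF_Q)$.
\end{lemma}
\begin{proof}
Suppose that $(U(x,y),V(x,y))=c\,(u,v)$, where $c\in\FF_q^*$ and $u,v\in\FF_Q$ are not both zero. Put $s=u-\xi v$. Then $s\ne0$ because $\xi\notin\FF_Q$, and $s^Q=u-\bar\xi v$. By \eqref{Forms}, $x$ and $y$ are nonzero and
\[
\nu\,(x/y)^e=\frac{u-\bar\xi v}{u-\xi v}=s^{Q-1}.
\]
Since $e$ divides $Q-1$, it follows that $\nu$ is an $e$-th power in $\fq$, a contradiction.
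\end{proof}

\begin{theorem}\label{Plane-curve}
The equation
\[
X:\quad U(x,y)^{r+1}+V(x,y)^{r+1}+z^{e(r+1)}=0
\]
defines a smooth pointless plane curve of degree $e(r+1)$ over $\fq$.
\end{theorem}
\begin{proof}
We first show that the form $G=U^{r+1}+V^{r+1}$ is squarefree. The equation $\omega^{r+1}=-1$ has $r+1$ distinct roots, and they lie in $\FF_Q$ because $\omega^{Q-1}=(-1)^{r-1}=1$ in $\overline{\FF}_q$. Taking the product over these roots, we have
\[
G=\prod_\omega(U-\omega V)=\prod_\omega\nu(\xi-\omega)\,(x^e-c_\omega y^e),\qquad c_\omega=\frac{\bar\xi-\omega}{\nu(\xi-\omega)}.
\]
Since $\xi$ and $\bar\xi$ are distinct and lie outside $\FF_Q$, the elements $c_\omega$ are well defined, nonzero and pairwise distinct. As $p\nmid e$, the form $G$ is squarefree.

The degree $e(r+1)$ is prime to $p$, so a singular point of $X$ would have $z=0$ and would give a multiple zero of $G$. Hence $X$ is smooth. Being a smooth plane curve, it is geometrically irreducible.

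Now suppose that $(x:y:z)\in X(\fq)$. Then $(x,y)\ne(0,0)$, so $U(x,y)$ and $V(x,y)$ are not both zero. The point $(U(x,y):V(x,y):z^e)$ is an $\fq$-point of the Hermitian curve, so it lies in $\PP^2(\FF_Q)$ by Lemma~\ref{Hermitian}. Therefore $(U(x,y):V(x,y))\in\PP^1(\FF_Q)$, which contradicts Lemma~\ref{Disjoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main-degree}]
The upper bound for $d(r^4)$ is Theorem~\ref{Plane-curve}. By \eqref{Weil}, a smooth pointless plane curve of degree $d$ over $\FF_{r^4}$ satisfies $(d-1)(d-2)>r^2$, so $d\ge r+2$. Finally, $d(q)>q^{1/4}$ for every $q$, while $d(p^{4k})\le3(p^k+1)$ for every prime $p$ and every $k\ge1$. This gives the statement about the lower limit.
\end{proof}

\section{Concluding Remarks}\label{Conclusions}
For prime fields we have proved
\[
\tfrac12\,p^{1/2}<g_p^{\min}\le\lceil6800\,p^{3/4}\rceil,
\]
and we do not know the correct exponent. The exponent $3/4$ comes from comparing a genus of order $n^3$ with a congruence modulo $n^2$, so a different choice of level would improve only the constant in our argument. We have not tried to optimize that constant, and for small $p$ the bound \eqref{Linear} is better. For $q=p^m$ with $m\ge3$ odd and $p$ large, our upper and lower bounds differ by a factor of order $\sqrt p$.

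Theorem~\ref{Main-degree} determines the order of $d(q)$ only when $q$ is a fourth power. The value of $\limsup\log_qd(q)$ remains open, even along the powers of a fixed prime.

\end{document}
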